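\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\E{\mathbb{E}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\A{\mathbb{A}}
\newcommand\T{\mathbb{T}}
\newcommand\Q{\mathbb{Q}}
\newcommand\C{\mathbb{C}}
\newcommand\G{\mathbb{G}}
\newcommand\F{\mathcal{F}}
\newcommand\Far{\mathcal{R}}
\newcommand\Sample{\mathcal{S}}
\newcommand\Op{{\operatorname{T}}}
\newcommand\Log{\operatorname{Log}}
\newcommand\ord{\operatorname{ord}}
\newcommand\Real{\operatorname{Re}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[Optimal Ionescu--Wainger bounds]{Optimal constants and lossless transference in the Ionescu--Wainger multiplier theorem}
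\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42B15, 11P55}

\begin{abstract}
We determine the constant in Tao's form of the Ionescu--Wainger multiplier theorem. On $\ell^p(\Z^d)$, $p \geq 2$, for denominators that are products of at most $k$ members of a large pairwise coprime set, it is $\exp(O(d+k)) (p/\log p)^k$. We then show that on quasipolynomially narrow major arcs, transference between $\Z^d$ and the adeles costs only a factor $1+o(1)$, for every $1<p<\infty$. As an application we construct uniformly bounded smooth projections to the major arcs of denominator at most $N$ that only involve denominators up to $\exp((\log N)^{\pi/\theta_p-1})$, where $\theta_p = \arccos|1-2/p|$, and we show that this exponent is optimal.
\end{abstract}

\maketitle

\section{Introduction}

We study the $\ell^p(\Z^d)$ norms of Fourier multipliers supported on major arcs, using the notation of Tao \cite{tao}. Thus $\T = \R/\Z$, $e(t) = e^{2\pi i t}$, the Fourier transform is $\F f(\xi) = \int f(x) e(x \cdot \xi)\,dx$, and $\Op_m = \F^{-1} m \F$. The group $\A_\Z^d = \R^d \times \hat\Z^d$ carries the product of Lebesgue measure and Haar probability measure, and its dual is $\R^d \times (\Q/\Z)^d$. The diagonal embedding $\iota \colon \Z^d \to \A_\Z^d$ gives the \emph{sampling map} $\Sample F \coloneqq F \circ \iota$.

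A \emph{symbol of width $\eps$} is a bounded function $m \colon \R^d \times (\Q/\Z)^d \to \C$ such that each $m(\cdot,\alpha)$ is smooth and supported in $[-\eps,\eps]^d$. For a finite set $\Sigma \subset (\Q/\Z)^d$ it defines an operator on $\Z^d$,
$$ \Op_{m;\Sigma} f(n) \coloneqq \sum_{\alpha \in \Sigma} \int_{\R^d} m(\xi,\alpha) e(-n \cdot (\alpha+\xi)) \F f(\alpha+\xi)\ d\xi.$$
We call $m$ \emph{Euclidean} if it does not depend on $\alpha$. In that case $\Op_m$ has the same norm on $L^p(\A_\Z^d)$ as on $L^p(\R^d)$. Two families of sets $\Sigma$ will concern us.

\begin{definition}[Major arcs]
Let $\ord(\alpha)$ denote the order, or denominator, of $\alpha \in (\Q/\Z)^d$, and let $\T^d[Q] \coloneqq \{\alpha : Q\alpha = 0\}$.
\begin{itemize}
\item[(i)] The \emph{canonical fractions} are $\Far_{\leq N} \coloneqq \{\alpha : \ord(\alpha) \leq N\}$.
\item[(ii)] Let $S$ be a finite set of pairwise coprime integers in $[2,q_{\max}]$. For $A \subseteq S$ put $Q_A \coloneqq \prod_{q \in A} q$, and let $\Sigma_A$ be the set of sums $\sum_{q \in A} \alpha_q$ with $\alpha_q \in \T^d[q] \backslash \{0\}$. For an integer $k \geq 1$ put $\Sigma_{\leq k} \coloneqq \bigcup_{|A| \leq k} \Sigma_A$. As in \cite{tao}, the parameters $(d,k,S,\eps)$ are \emph{$(r,c)$-good}, for an integer $r \geq 1$ and $0<c<1$, if
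$$ \eps < \frac{c}{2r q_{\max}^{2rk}}.$$
\end{itemize}
\end{definition}

The theorem of Ionescu and Wainger \cite{IW}, and its refinements in \cite{mirek}, \cite{MSZ}, \cite{pierce}, bound $\Op_{m;\Sigma_{\leq k}}$ with logarithmic losses in $|S|$. Tao \cite[Theorem 1.4]{tao} removed these losses. For $(r,c)$-good parameters and Euclidean $m$ he showed that
\begin{equation}\label{tao-bound}
\|\Op_{m;\Sigma_{\leq k}}\|_{B(\ell^{2r}(\Z^d))} \leq O_c(1)^d O(r \Log^{1/2} k)^k \|\Op_m\|_{B(L^{2r}(\R^d))},
\end{equation}
where $\Log x \coloneqq \log(2+x)$. For general symbols and $(2r)' \leq p \leq 2r$ he obtained the constant $O_c(1)^d O(r \Log k)^{O(k)}$ \cite[Theorem 1.7]{tao}. The factor $\Log k$ comes from the sunflower lemma, for which an exponential bound has recently been announced \cite{sunflower}. However, there are families of $(r-1)^k$ sets of size $k$ with no sunflower of $r$ petals, so no sunflower bound can take that argument below $O(r)^k$.

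Our first result finds the true constant under the same hypothesis. Write $p^* \coloneqq \max(p,p')$ and $\kappa_c \coloneqq (\frac{1+c}{1-c})^{1/2}$.

\begin{theorem}[Ionescu--Wainger theorem, optimal constant]\label{main}
Let $(d,k,S,\eps)$ be $(r,c)$-good, let $(2r)' \leq p \leq 2r$, let $H$ be a finite-dimensional Hilbert space, and let $m$ be a symbol of width $\eps$. For any complex numbers $\epsilon_A$ with $|\epsilon_A| \leq 1$,
$$ \Big\| \sum_{|A| \leq k} \epsilon_A \Op_{m;\Sigma_A} \Big\|_{B(\ell^p(\Z^d;H))} \leq \kappa_c^{2d} \Big(\frac{192\, p^*}{\log p^*}\Big)^k \|\Op_m\|_{B(L^p(\A_\Z^d))}.$$
If $p^*$ is an even integer, the constant can be replaced by $\kappa_c^d (8p^*/\log p^*)^k$. Conversely, there is an absolute constant $c_0>0$ such that if $m$ is Euclidean and $|S| \geq 3kp^*$, then
$$ \|\Op_{m;\Sigma_{\leq k}}\|_{B(\ell^p(\Z^d))} \geq \kappa_c^{-d} \Big(\frac{c_0\, p^*}{\log p^*}\Big)^k \|\Op_m\|_{B(L^p(\R^d))}.$$
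\end{theorem}

The factor $(p^*/\log p^*)^k$ is already present on $\hat\Z^d$. There it measures the projection to the first $k$ levels of the Hoeffding decomposition, which was bounded by Bourgain \cite{bourgain} and Kwapie\'n \cite{kwapien}. This raises the question of whether the passage from $\A_\Z^d$ to $\Z^d$ costs anything in itself. The sampling theorem in \cite[Theorem 1.6]{tao} loses a factor $\exp(O_c(d) + O(k \Log(r \Log k)))$. We show that the loss disappears on somewhat narrower arcs. Below, $N_0$ is a large absolute constant.

\begin{theorem}[Lossless sampling and transference]\label{lossless}
For each $1<p<\infty$ there are $C,\beta>0$, depending only on $p$, with the following property. Let $\lambda \geq C$, and suppose that either
\begin{itemize}
\item[(a)] $\Sigma = \Sigma_{\leq k}$ and $\eps \leq q_{\max}^{-\lambda k}$, or
\item[(b)] $\Sigma = \Far_{\leq N}$ with $N \geq N_0$, $k = \log N/\log\log N$, and $\eps \leq N^{-\lambda}$.
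\end{itemize}
Put $\Lambda \coloneqq \exp(C(k+d)\lambda^{-\beta})$, and let $H$ be a finite-dimensional Hilbert space. Then
$$ \Lambda^{-1} \|F\|_{L^p(\A_\Z^d;H)} \leq \|\Sample F\|_{\ell^p(\Z^d;H)} \leq \Lambda \|F\|_{L^p(\A_\Z^d;H)} $$
for every $F \in L^p(\A_\Z^d;H)$ with Fourier support in $[-\eps,\eps]^d \times \Sigma$, and
$$ \Lambda^{-1} \|\Op_{m 1_\Sigma}\|_{B(L^p(\A_\Z^d))} \leq \|\Op_{m;\Sigma}\|_{B(\ell^p(\Z^d;H))} \leq \Lambda \|\Op_{m 1_\Sigma}\|_{B(L^p(\A_\Z^d))} $$
for every symbol $m$ of width $\eps$.
\end{theorem}

In particular $\Lambda = 1+o(1)$ when $\lambda$ is a large power of $k+d$. For canonical fractions in a fixed dimension, this only requires $\eps \leq \exp(-(\log N)^{O_p(1)})$.

The uniform bounds in \cite[\S 5]{tao} come at a high price. To cover $\Far_{\leq N}$ they use denominators as large as $\exp(N^\rho)$ and widths as small as $\exp(-N^\rho)$, for a fixed $\rho>0$. Kosz, Mirek, Peluse, Wan and Wright \cite{KMPWW} proved a multiplier theorem for $\Far_{\leq N}$ itself, with polynomial widths and constant $N^{o(1)}$. Kosz, Mirek, S{\l}omian and Zhang \cite{KMSZ} improved the constant to $N^{O(1/\log\log N)}$ and showed that it cannot be uniform, and S{\l}omian \cite{slomian} showed that their bound is sharp. Our last result allows a smooth cutoff in the denominator, and determines the best constant as a function of the largest denominator used. Put
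$$ \theta_p \coloneqq \arccos\Big|1-\frac2p\Big|, \qquad \gamma_p \coloneqq \frac{\theta_p}{\pi - 2\theta_p} \quad (p \neq 2).$$

\begin{theorem}[Smooth major arc projections]\label{smooth}
For each $1<p<\infty$ with $p \neq 2$ there is $C>0$, depending only on $p$, with the following property. Let $M \geq N \geq N_0$, and put
$$ X \coloneqq \frac{\log N}{\log\log N} \Big(\frac{\log N}{\log M}\Big)^{\gamma_p}.$$
\begin{itemize}
\item[(i)] If $M \geq N^3$, there is a function $w \colon (\Q/\Z)^d \to \R$, equal to $1$ on $\Far_{\leq N}$ and to $0$ outside $\Far_{\leq M}$, such that
$$ \|\Op_{wm;\Far_{\leq M}}\|_{B(\ell^p(\Z^d;H))} \leq C e^{CX} \|\Op_m\|_{B(L^p(\A_\Z^d))} $$
for all symbols $m$ of width $\eps \leq \exp(-(d+\log M)^C)$ and all finite-dimensional Hilbert spaces $H$.
\item[(ii)] If $\sigma \colon \T^d \to \C$ is continuous, equals $1$ on $\Far_{\leq N}$, and is supported in $\Far_{\leq M} + [-M^{-3},M^{-3}]^d$, then
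$$ \|\Op_\sigma\|_{B(\ell^p(\Z^d))} \geq C^{-1} e^{X/C}.$$
\end{itemize}
\end{theorem}

So a uniformly bounded smooth projection exists exactly when $\log M$ is at least a constant multiple of
$$ (\log N)^{\pi/\theta_p - 1} (\log\log N)^{-1/\gamma_p}.$$
For $p=4$ the threshold is $(\log N)^2/\log\log N$. Both the denominators and the widths in (i) are then quasipolynomial in $N$. By (ii), no choice of cutoff gives a uniform bound with denominators polynomial in $N$. Note that $w$ is not an indicator function, in contrast to the weights in \cite{tao}.

Two natural questions are not settled here. We do not know whether $\Lambda$ in Theorem \ref{lossless} can be bounded independently of $k$ when $\lambda$ is a large constant. We also do not know whether Theorem \ref{smooth}(i) holds for $\eps = M^{-C}$.

The proofs use neither superorthogonality nor sunflowers. They go as follows.
\begin{itemize}
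\item[(i)] Summation over $\Z^d$ integrates low frequency functions on $\A_\Z^d$ exactly. Hence $\Sample$ is an isometry at even exponents, and the problem is to bound its adjoint.
\item[(ii)] For Theorem \ref{main} we bound the adjoint with a Rosenthal inequality. Other exponents are reached by applying the same estimate to a power of the function.
\item[(iii)] For Theorem \ref{lossless} we replace the sharp frequency cutoff by an average of noise operators at complex times. We then bound the adjoint by a multilinear interpolation between $\ell^1$, where the noise operators at real times are positive, and $\ell^2$, where sampling is exact.
\item[(iv)] The same cutoff gives Theorem \ref{smooth}(i). For (ii) we test on product functions and apply the maximum principle in a sector.
\end{itemize}

\subsection{Notation}

We write $O(Y)$ for a quantity bounded in magnitude by a constant times $Y$, with subscripts showing what the constant depends on. We abbreviate $L^p$ and $\ell^p$ norms to $\|\cdot\|_p$, and operator norms between such spaces to $\|\cdot\|_{p \to p}$. The total variation of a measure $\nu$ is $\|\nu\|$.

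It suffices to prove the theorems for $H = \C$. Indeed, if $\mathbf g$ is a standard complex gaussian vector in $H$, then $\E|\langle v,\mathbf g\rangle|^p$ is a constant multiple of $\|v\|_H^p$. One may therefore apply the scalar inequality to $\langle F,\mathbf g\rangle$ and average; this is the Marcinkiewicz--Zygmund argument. We also recall that a Fourier multiplier has the same norm on $L^p$ as on $L^{p'}$.

\section{Quadrature}\label{quad-sec}

Fix $Q \geq 1$, give $Y \coloneqq (\Z/Q\Z)^d$ the uniform probability measure, and put $\G \coloneqq \R^d \times Y$. We regard functions on $\G$ as functions on $\A_\Z^d$. A multiplier supported in $\R^d \times \T^d[Q]$ has the same norm on $L^p(\G)$ as on $L^p(\A_\Z^d)$, because the conditional expectation onto $\G$ is a contraction. We may therefore work on $\G$ for a suitable $Q$. The following notion lets us treat both families of major arcs together.

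\begin{definition}[Heights and types]
A \emph{height with base $q_* \geq 2$} is a function on $\T^d[Q]$ of the form $h(\alpha) = |\{j : \alpha \notin \Gamma_j\}|$, where $(\Gamma_j)$ is a finite family of subgroups, such that $\ord(\alpha) \leq q_*^{h(\alpha)}$ for all $\alpha$. A function on $\G$ has \emph{type $(k,\eta)$} if its Fourier transform is supported in $[-\eta,\eta]^d \times \{h \leq k\}$. An operator has type $(k,\eta)$ if it is convolution with an integrable function of that type.
\end{definition}

Since $h(\alpha \pm \alpha') \leq h(\alpha)+h(\alpha')$, types add under multiplication. They are preserved by translation and by complex conjugation. A function in $L^p(\G)$ that has a type is bounded and continuous, and its samples lie in $\ell^p$; to see this, write it as its own convolution with a Schwartz function.

\begin{example}\label{ex-tao}
Take $Q = Q_S$ and the subgroups $\T^d[Q/q]$ for $q \in S$. Then $h = |A|$ on $\Sigma_A$. This is a height with base $q_{\max}$, and $\{h \leq k\} = \Sigma_{\leq k}$.
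\end{example}

\begin{example}\label{ex-can}
Let $M \geq N \geq N_0$, let $Q$ be the least common multiple of the integers up to $M$, and let $q_* = \log N$. For each prime $\ell \leq M$ and each $j \geq 0$, take the subgroup of those $\alpha$ for which the largest power of $\ell$ dividing $\ord(\alpha)$ is at most $q_*^j$. Only finitely many of these are proper, and
$$ h(\alpha) = \sum_{\ell^v \| \ord(\alpha)} \Big\lceil \frac{\log \ell^v}{\log q_*} \Big\rceil.$$
This is a height with base $q_*$. An integer up to $N$ has at most $2\log N/\log\log N$ distinct prime factors, so
\begin{equation}\label{sandwich}
\Far_{\leq N} \subseteq \Big\{h \leq \frac{3\log N}{\log\log N}\Big\}, \qquad \Big\{h \leq \frac{\log M}{\log\log N}\Big\} \subseteq \Far_{\leq M}.
\end{equation}
\end{example}

For $f$ on $\Z^d$ let $\Sample^* f$ be the measure $\sum_n f(n) \delta_{\iota(n)}$ on $\G$. If $W$ is an operator that has a type, then $W\Sample^*$ is the adjoint of $\Sample W^*$. The Fourier transform of $\Sample^* f$ at $(\xi,\alpha)$ is $\F f(\alpha+\xi)$, and hence
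\begin{equation}\label{factor}
\Op_{m;\Sigma} = \Sample \Op_{m 1_\Sigma} \Sample^*.
\end{equation}

\begin{lemma}[Quadrature]\label{quad}
Let $1 \leq p<\infty$, and let $r \geq 1$ be an integer.
\begin{itemize}
\item[(i)] If $u \in L^1(\G)$ has type $(k,\eta)$ and $\eta < q_*^{-k}$, then $\sum_n u(\iota(n)) = \int_\G u$.
\item[(ii)] If $u \in L^{2r}(\G)$ has type $(k,\eta)$ and $2r\eta < q_*^{-2rk}$, then $\|\Sample u\|_{2r} = \|u\|_{2r}$.
\item[(iii)] If $u \in L^p(\G)$ and $W$ both have type $(k,\eta)$, and $2\eta < q_*^{-2k}$, then $W\Sample^*\Sample u = Wu$.
\item[(iv)] If $W$ has any type, then $\|W\|_{p \to p} \leq \|W\Sample^*\|_{p \to p}$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $u(x,y) = \sum_{h(\alpha) \leq k} u_\alpha(x) e(-y \cdot \alpha)$. By Poisson summation, the term $\alpha$ contributes $\sum_{\xi \in -\alpha + \Z^d} \F u_\alpha(\xi)$ to the sum in (i). Every nonzero $\xi$ here has $\ell^\infty$ norm at least $1/\ord(\alpha) > \eta$. So only $\alpha = 0$, $\xi=0$ contributes, which proves (i). For (ii), apply (i) to $|u|^{2r}$. For (iii), apply (i) to the product of $u$ with a translate of the reflected kernel of $W$.

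For (iv), note that $\Omega = [0,1)^d \times Y$ is a fundamental domain for $\iota(\Z^d)$ of measure $1$. Given $u \in C_c(\G)$, put $f_a(n) \coloneqq u(a+\iota(n))$. Then $Wu = \int_\Omega (W\Sample^* f_a)(\cdot - a)\,da$ and $\int_\Omega \|f_a\|_p^p\,da = \|u\|_p^p$. Now use the inequalities of Minkowski and H\"older.
\end{proof}

We localize the real frequency with a de la Vall\'ee Poussin kernel. Given $\eps>0$ and $0<c<1$, put $\eps_\pm \coloneqq \frac12(\eps/c \pm \eps)$, and define real even functions $\psi_+,\psi_-$ on $\R^d$ by
$$ \F\psi_+ = 1_{[-\eps_+,\eps_+]^d}, \qquad \F\psi_- = (2\eps_-)^{-d} 1_{[-\eps_-,\eps_-]^d}.$$
The Fourier transform of $\psi \coloneqq \psi_+\psi_-$ takes values in $[0,1]$, equals $1$ on $[-\eps,\eps]^d$, and is supported in $[-\eps/c,\eps/c]^d$. Moreover
\begin{equation}\label{psi}
\|\psi\|_1 \leq \|\psi_+\|_2 \|\psi_-\|_2 = \kappa_c^d.
\end{equation}
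Let $V = V_{\eps,c}$ denote convolution with $\psi$ in the real variable.

Finally, for $z \in \C$ let $U_z$ be the \emph{noise operator}, that is, the multiplier on $Y$ or on $\G$ with symbol $z^{h(\alpha)}$. Thus
\begin{equation}\label{noise}
U_z = \prod_j \big(E_j + z(I-E_j)\big),
\end{equation}
where $E_j$ averages over the annihilator of $\Gamma_j$. In particular, for $0 \leq z \leq 1$ the operator $U_z$ is an average of translations.

\section{Rosenthal bound}\label{ros-sec}

In this section we use the height of Example \ref{ex-tao}. We have $Y = \prod_{q \in S} Y_q$ with $Y_q = (\Z/q\Z)^d$. Write $Y_A \coloneqq \prod_{q \in A} Y_q$, let $E_q$ be the average over $Y_q$, and let $D_A \coloneqq \prod_{q \in A} (I-E_q)$. Let $\Pi_{\leq k}$ be the multiplier on $Y$ with symbol $1_{\Sigma_{\leq k}}$.

The next lemma is a form of Rosenthal's inequality. The order $p/\log p$ is due to Johnson, Schechtman and Zinn \cite{JSZ}, and inequalities of this kind on product spaces appear in \cite{bourgain}, \cite{kwapien}. We use the tensorized formulation of Keevash, Lifshitz, Long and Minzer \cite{KLLM}.

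\begin{lemma}\label{ros}
Let $2 \leq p<\infty$ and $\rho \coloneqq \frac{\log p}{4p}$. For every $G \colon Y \to \C$,
$$ \|U_\rho G\|_p^p \leq \sum_{A \subseteq S} \|D_A G\|_{L^p(Y_A; L^2(Y_{S \backslash A}))}^p.$$
\end{lemma}

\begin{proof}
Let $a,v$ be vectors in a Hilbert space. By Taylor's theorem,
$$ \|a+\rho v\|^p \leq \|a\|^p + p\rho \|a\|^{p-2} \Real\langle a,v\rangle + \frac{\log^2 p}{32} (\|a\|+\rho\|v\|)^{p-2} \|v\|^2.$$
If $\|v\| \leq 2\|a\|$, then $(\|a\|+\rho\|v\|)^{p-2} \leq p^{1/2}\|a\|^{p-2}$, so the last term is at most $\frac p2 \|a\|^{p-2}\|v\|^2$. Otherwise $\|a\|+\rho\|v\| \leq \frac34\|v\|$, and the last term is at most $\|v\|^p$. Hence, for a random vector $\mathbf v$ of mean zero,
\begin{equation}\label{one-var}
\begin{split}
\E\|a+\rho\mathbf v\|^p &\leq \|a\|^p + \frac p2 \|a\|^{p-2}\E\|\mathbf v\|^2 + \E\|\mathbf v\|^p \\
&\leq (\E\|a+\mathbf v\|^2)^{p/2} + \E\|\mathbf v\|^p.
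\end{split}
\end{equation}

We now induct on $|S|$, the case $S = \emptyset$ being trivial. Pick $q \in S$ and put $S' \coloneqq S \backslash \{q\}$. For each fixed value of the $Y_q$ variable, apply the induction hypothesis on $Y_{S'}$ to $(E_q + \rho(I-E_q))G$, and then average over $Y_q$. In the term indexed by $A \subseteq S'$, fix the $Y_A$ variable and apply \eqref{one-var} in the $Y_q$ variable, with Hilbert space $L^2(Y_{S' \backslash A})$. The two resulting terms are those indexed by $A$ and by $A \cup \{q\}$.
\end{proof}

The right-hand side of Lemma \ref{ros} can be controlled by interpolation between $p=2$ and $p=\infty$, as in the estimate of Rubio de Francia type in \cite[Theorem 4.3(ii)]{tao}. Note that the hypothesis below does not depend on $p$.

\begin{proposition}[Extension estimate]\label{ext}
Let $(d,k,S,\eps)$ be $(1,c)$-good. Let $\Pi$ be a multiplier on $Y$ whose symbol is a constant $\epsilon_A$, $|\epsilon_A| \leq 1$, on $\Sigma_A$ for $|A| \leq k$, and vanishes elsewhere. Then for $2 \leq p<\infty$,
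$$ \|\Pi V\Sample^*\|_{p \to p} \leq \kappa_c^d \Big(\frac{8p}{\log p}\Big)^k.$$
\end{proposition}

\begin{proof}
Let $f$ be finitely supported, put $F \coloneqq \Pi_{\leq k} V\Sample^* f$, and let $F_A$ be the part of $F$ with arithmetic frequencies in $\Sigma_A$. Then $\Pi V\Sample^* f = U_\rho G$, where $G \coloneqq \sum_A \epsilon_A \rho^{-|A|} F_A$. We have $D_{A_0} G = \sum_{A \supseteq A_0} \epsilon_A\rho^{-|A|}F_A$. When the $\R^d \times Y_{A_0}$ variables are fixed, these summands are orthogonal in $L^2(Y_{S \backslash A_0})$. So Lemma \ref{ros}, integrated over $\R^d$, gives $\|\Pi V\Sample^* f\|_p \leq \rho^{-k} \mathcal N_p(f)$, where
$$ \mathcal N_p(f) \coloneqq \Big(\sum_{|A| \leq k} \|D_A F\|_{L^p(\R^d \times Y_A; L^2(Y_{S \backslash A}))}^p\Big)^{1/p}.$$
It remains to show that $\mathcal N_p(f) \leq 2^k\kappa_c^d \|f\|_p$. By the Riesz--Thorin theorem it suffices to do so for $p=2$ and $p=\infty$.

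The arcs $\alpha + [-\eps/c,\eps/c]^d$ with $\alpha \in \Sigma_{\leq k}$ are disjoint, since $2\eps/c < q_{\max}^{-2k}$. By Plancherel's theorem,
$$ \mathcal N_2(f)^2 = \sum_A 2^{|A|}\|F_A\|_2^2 \leq 2^k\|f\|_2^2.$$

For $p=\infty$, fix $A$ and $(x,y) \in \R^d \times Y_A$. The function $D_A F(x,y,\cdot)$ on $Y_{S \backslash A}$ has frequencies of height at most $k-|A|$. Its inner product with a function $v$ of the same kind, normalized by $\|v\|_2=1$, is
$$ \sum_{n \in \Z^d} f(n)\psi(x-n) \overline{v(n)} \prod_{q \in A} (q^d 1_{n \equiv y \bmod q} - 1).$$
Put $\omega(n) \coloneqq \prod_{q \in A} (q^d 1_{n \equiv y \bmod q}+1)$. This is a function on $Y_A$ with mean $2^{|A|}$. By Cauchy--Schwarz, the inner product is at most
$$ \|f\|_\infty \Big(\sum_n \psi_+(x-n)^2 \omega(n)\Big)^{1/2} \Big(\sum_n \psi_-(x-n)^2 \omega(n)|v(n)|^2\Big)^{1/2}.$$
Both summands are samples of integrable functions of type $(2k,2\eps/c)$, and $\omega$ and $v$ depend on disjoint sets of variables. By Lemma \ref{quad}(i) and \eqref{psi}, the expression equals $2^{|A|}\kappa_c^d\|f\|_\infty$.
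\end{proof}

Applying this to powers of a function gives a sampling inequality whose constant does not grow with $p$.

\begin{proposition}[Sampling]\label{samp}
Let $(d,k,S,\eps)$ be $(r,c)$-good and let $2 \leq p \leq 2r$. If $u \in L^p(\G)$ has type $(k,\eps)$, then
$$ \kappa_c^{-d} 24^{-k}\|u\|_p \leq \|\Sample u\|_p \leq \kappa_c^d 24^k \|u\|_p.$$
\end{proposition}

\begin{proof}
Note that $8s/\log s \leq 24$ for $2 \leq s \leq 4$. For an integer $1 \leq j \leq r$, the function $u^j$ has type $(jk,j\eps)$, and the parameters $(d,jk,S,j\eps)$ are $(1,c)$-good. The self-adjoint operator $W_j \coloneqq \Pi_{\leq jk}V_{j\eps,c}$ fixes $u^j$. By Proposition \ref{ext} and duality,
\begin{equation}\label{wj}
\|\Sample W_j\|_{s' \to s'} = \|W_j\Sample^*\|_{s \to s} \leq \kappa_c^d 24^{jk} \qquad (2 \leq s \leq 4).
\end{equation}

For the lower bound take $j = \lfloor p/2\rfloor$ and $s = p/j \in [2,4)$. By Lemma \ref{quad}(iii) we have $u^j = W_j\Sample^*\Sample(u^j)$. So \eqref{wj} gives $\|u\|_p^j \leq \kappa_c^d 24^{jk}\|\Sample u\|_p^j$.

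For the upper bound, suppose first that $p \geq 8/3$. Take $j = \lceil p/2\rceil$ and $s' = p/j \in [4/3,2]$. Since $\Sample(u^j) = \Sample W_j(u^j)$, \eqref{wj} gives $\|\Sample u\|_p^j \leq \kappa_c^d 24^{jk}\|u\|_p^j$. The case $p=2$ is Lemma \ref{quad}(ii). If $2<p<8/3$, then $r \geq 2$, and Lemma \ref{quad}(ii), (iv) and \eqref{wj} give $\|\Sample W_1\|_{s \to s} \leq \kappa_c^d 24^k$ for $s=2,4$. Interpolating, and using $W_1u=u$, we obtain the claim.
\end{proof}

\section{Smooth truncation}\label{trunc-sec}

We return to a general height. For $0<\theta<\pi/2$ let $\Delta_\theta$ be the closed sector $\{t : |\arg t| \leq \theta\}$, including $0$, and let
$$ \mathcal D_\theta \coloneqq \{0\} \cup \{e^{-t} : t \in \Delta_\theta\}.$$
This is a compact subset of the closed unit disc, symmetric under conjugation. A theorem of Liskevich and Perelmuter \cite{LP} states that a symmetric Markov semigroup extends to a semigroup of contractions on complex $L^p$, $1<p<\infty$, for times $t$ with $|\arg t| \leq \theta_p$. By \eqref{noise}, $t \mapsto U_{e^{-t}}$ is a symmetric Markov semigroup on $Y$. Hence
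\begin{equation}\label{contract}
\|U_z\|_{p \to p} \leq 1 \qquad \text{for } z \in \mathcal D_\theta,\ \theta \leq \theta_p.
\end{equation}

We now average these operators to obtain a cutoff in the height. The use of holomorphic semigroups to control low degree terms goes back to Pisier \cite{pisier}. The combination of duality and potential theory below is modelled on the work of Eskenazis and Ivanisvili \cite{EI} on the Hamming cube.

\begin{lemma}[Truncation]\label{trunc}
Let $0<\theta<\pi/2$, and put $\gamma \coloneqq \frac{\theta}{\pi-2\theta}$ and $\beta_0 \coloneqq \frac{\theta}{2(\pi-\theta)}$. For any integers $K \geq k \geq 1$ there is a complex measure $\nu$ on $\mathcal D_\theta$ whose moments $\int z^j\,d\nu(z)$ are real, equal $1$ for $0 \leq j \leq k$, and vanish for $j>K$, and which satisfies
$$ \log\|\nu\| \leq O_\theta\Big(\min\big(1 + k(k/K)^\gamma,\ k(k/K)^{\beta_0}\big)\Big).$$
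\end{lemma}

\begin{proof}
All constants may depend on $\theta$. Let $g = g_0+g_1$ be a polynomial, where $\deg g_0 \leq k$ and $z^{K+1}$ divides $g_1$, and suppose that $|g| \leq 1$ on $\mathcal D_\theta$. It suffices to prove the stated bound for $\log|g_0(1)|$. Indeed, the Hahn--Banach and Riesz theorems then represent the functional $g \mapsto g_0(1)$ by a measure of the required size. Averaging this measure with its conjugate reflection makes all the moments real.

The set $\mathcal D_\theta$ contains the disc $|z| \leq e^{-t_0}$, where $t_0 \coloneqq \pi\cot\theta$. Cauchy's estimates give $|g_0(1)| \leq (k+1)e^{kt_0}$. This suffices when $K/k$ is bounded, so we assume that $K/k$ is large. Put
$$ a \coloneqq \frac{\pi}{2\theta}, \qquad b \coloneqq \frac{\pi}{2\pi-2\theta}, \qquad G(\tau) \coloneqq \sup_{t \in \tau+\Delta_\theta} |g_0(e^{-t})|.$$
Then $b<1<a$, $\gamma = b/(a-b)$ and $\beta_0 = b/2a$. Let $0<\tau \leq 1$.

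We first claim that
\begin{equation}\label{low}
G(0) \leq e^{C_1k\tau^b} G(\tau).
\end{equation}
We may assume that $g_0 \neq 0$. Fix $t_1 \in \Delta_\theta$ and put $P(t) \coloneqq g_0(e^{-(t_1+\tau+t)})/G(\tau)$. This is a polynomial of degree at most $k$ in $e^{-t}$, and it is bounded by $1$ on $\Delta_\theta$. By Cauchy's estimates as before, $|P(t)| \leq e^{O(k)}$ for $|t| \leq 1$. In the circular sector $\{|t|<1\} \backslash \Delta_\theta$, the arc has harmonic measure $\frac4\pi\arctan(\tau^b)$ at the point $-\tau$. Hence $\log|P(-\tau)| \leq O(k\tau^b)$, which proves \eqref{low}.

Next we claim that
\begin{equation}\label{high}
|g_1(e^{-t})| \leq (1+G(0)) e^{-c_1K\tau^a} \qquad (t \in \tau+\Delta_\theta).
\end{equation}
We have $|g_1| \leq 1+G(0)$ on $\mathcal D_\theta$. Put $T \coloneqq (t_0+1)/\cos\theta$. For $t \in \Delta_\theta$ with $|t| \geq T$, the Schwarz lemma on the disc $|z| \leq e^{-t_0}$ improves this bound by a factor $e^{-K}$. The harmonic function $\Real (t/T)^a$ vanishes on the sides of $\Delta_\theta$ and is at most $1$ on the arc $|t|=T$. By the maximum principle, the bound therefore improves by a factor $\exp(-K\Real(t/T)^a)$ for $t \in \Delta_\theta$ with $|t| \leq T$. Finally, $\Real t^a \geq \tau^a$ on $\tau+\Delta_\theta$. This is because for $s \in \Delta_\theta$ and $x \geq 0$, the derivative $as(\tau+xs)^{a-1}$ of $x \mapsto (\tau+xs)^a$ has argument at most $a\theta = \pi/2$ in magnitude. So \eqref{high} holds with $c_1 = T^{-a}$.

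Write $\xi \coloneqq C_1k\tau^b$ and $\eta \coloneqq c_1K\tau^a$. From \eqref{low}, \eqref{high} and $|g| \leq 1$ we get
$$ G(0) \leq e^\xi\big(1 + (1+G(0))e^{-\eta}\big).$$
Provided that $\eta \geq \max(2\xi,2)$, this gives
$$ \log|g_0(1)| \leq \log G(0) \leq \xi + O(e^{-\eta/2}).$$
The least $\tau>0$ that satisfies the proviso is at most $1$, and it has either $\eta=2\xi$ or $\eta=2$. In the first case $\xi = O(k(k/K)^\gamma)$, and in the second case $\xi \leq 1$. This gives the first bound. The choice $\tau^a = (k/K)^{1/2}$ also satisfies the proviso. It has $\xi = C_1k(k/K)^{\beta_0}$ and $\eta \geq c_1(K/k)^{1/2}$, which gives the second bound.
\end{proof}

\section{Proof of the multiplier and sampling theorems}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $p \geq 2$. With $\Pi$ as in Proposition \ref{ext}, \eqref{factor} gives
$$ \sum_{|A| \leq k} \epsilon_A\Op_{m;\Sigma_A} = \Sample\, \Op_m\, \Pi V\Sample^*.$$
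The function $\Op_m\Pi V\Sample^* f$ has type $(k,\eps)$. So the upper bound follows from Propositions \ref{ext} and \ref{samp}. When $p$ is even, we use Lemma \ref{quad}(ii) in place of Proposition \ref{samp}.

Now let $m$ be Euclidean. By testing on tensor products, and then using Lemma \ref{quad}(iv), Proposition \ref{samp} and \eqref{factor}, we have
$$ \|\Op_m\|_{B(L^p(\R^d))} \|\Pi_{\leq k}\|_{B(L^p(Y))} \leq \|\Op_m\Pi_{\leq k}\Sample^*\|_{p \to p} \leq \kappa_c^d 24^k \|\Op_{m;\Sigma_{\leq k}}\|_{p \to p}.$$
It remains to bound the norm of $\Pi_{\leq k}$ from below, which we do with the usual Poisson example for Rosenthal's inequality. Let $n \coloneqq \lceil p/\log p\rceil$, so that $3 \leq n \leq 3p/2$. Since $|S| \geq (k+1)n$, we can choose disjoint sets $S_1,\dots,S_k \subseteq S$ of size $n$ whose elements are all at least $n$. For each of their elements $q$, choose a set $Z_q \subseteq Y_q$ with measure $\pi_q \in [\frac{1}{2n},\frac1n]$. The function
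$$ g_i \coloneqq \prod_{q \in S_i}(1-1_{Z_q}) - \prod_{q \in S_i}(1-\pi_q)$$
has mean zero and is bounded by $1$. Its part of height one is
$$ g_i' = -\sum_{q \in S_i} (1_{Z_q}-\pi_q) \prod_{q' \in S_i \backslash \{q\}} (1-\pi_{q'}).$$
When all the events $Z_q$, $q \in S_i$, occur, we have $|g_i'| \geq n(1-1/n)^n \geq n/4$. Hence $\|g_i'\|_p \geq \frac n4 (2n)^{-n/p}$, which is at least an absolute constant times $p/\log p$. The $g_i$ have mean zero and depend on disjoint sets of variables, so $\Pi_{\leq k}(g_1 \cdots g_k) = g_1' \cdots g_k'$. The lower bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lossless}]
We prove the theorem for any height with base $q_*$ and any integer $k \geq 1$, assuming that $\Sigma \subseteq \{h \leq k\}$ and $\eps \leq q_*^{-\lambda k}$. Case (a) is then Example \ref{ex-tao}. Case (b) follows from Example \ref{ex-can} with $M=N$, after replacing $k$ by $\lfloor 3k\rfloor$ and $\lambda$ by $\lambda/3$.

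Fix $r \geq 2$ with $(2r)' \leq p \leq 2r$, and put $n \coloneqq 2r-1$ and $\theta \coloneqq \pi/2n$. Since $\cos\theta \geq 1-1/n$, we have $\theta \leq \theta_s$ for all $2 \leq s \leq 2n$. Let $\beta_0<1$ be as in Lemma \ref{trunc}, fix an integer $J \geq 2+1/\beta_0$, and put $L \coloneqq \lfloor(\lambda/4n)^{1/J}\rfloor$. We have $L \geq 2$ if $C$ is large. Define
$$ (k_0,k_1,k_2) \coloneqq (k,Lk,L^Jk), \qquad (\eps_0,\eps_1,\eps_2) \coloneqq (\eps,L\eps,L^2\eps).$$
Since $\lambda \geq 4nL^J$ and $q_* \geq 2$, we have
\begin{equation}\label{room}
2n\eps_2 < q_*^{-2nk_2}.
\end{equation}
Write $A \lessapprox A'$ for $A \leq \exp(O_p((k+d)L^{-\beta_0}))A'$. It suffices to prove the inequalities of the theorem in this sense, and then to take $\beta = \beta_0/J$.

For $i=1,2$, let $\nu_i$ be the measure given by Lemma \ref{trunc} for the pair $(k_{i-1},k_i)$, let $V_i \coloneqq V_{\eps_{i-1},1/L}$, and put
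$$ P_i \coloneqq V_i \int U_z\,d\nu_i(z).$$
The operator $P_i$ is self-adjoint, has type $(k_i,\eps_i)$, and fixes functions of type $(k_{i-1},\eps_{i-1})$. By the choice of $J$ we have $\|\nu_i\| \lessapprox 1$. By \eqref{psi}, the kernel of $V_i$ has $L^1$ norm $\lessapprox 1$. So \eqref{contract} gives $\|P_i\|_{s \to s} \lessapprox 1$ for $2 \leq s \leq 2n$. By \eqref{room} and Lemma \ref{quad}(ii), the same bound holds for $\Sample P_i$ when $s=2$ or $s=2n$. Interpolating, we obtain
\begin{equation}\label{easy}
\|\Sample P_i\|_{s \to s} \lessapprox 1 \qquad (2 \leq s \leq 2n).
\end{equation}

The main task is to reach exponents below $2$. We claim that for $z \in \mathcal D_\theta$ and $F \in L^{2r}(\G)$ of type $(k_1,\eps_1)$,
\begin{equation}\label{key}
\big\|\Sample U_z(|F|^{2r-2}F)\big\|_{(2r)'} \lessapprox \|F\|_{2r}^{2r-1}.
\end{equation}
To prove this, consider the $n$-linear operators
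$$ M_z(g_1,\dots,g_n) \coloneqq \Sample U_z\Big(\prod_{j=1}^n P_2g_j\Big),$$
which depend polynomially on $z$. If $0 \leq z \leq 1$, then $U_z$ is an average of translations, and these commute with $P_2$. So H\"older's inequality and \eqref{easy} with $s=n$ give
$$ \|M_z(g_1,\dots,g_n)\|_1 \lessapprox \prod_j \|g_j\|_n \qquad (0 \leq z \leq 1).$$
If $|z| \leq 1$, then $U_z$ is a contraction on $L^2(\G)$. The product has type $(nk_2,n\eps_2)$, so \eqref{room}, Lemma \ref{quad}(ii) and H\"older's inequality give
$$ \|M_z(g_1,\dots,g_n)\|_2 \lessapprox \prod_j \|g_j\|_{2n} \qquad (|z| \leq 1).$$

We interpolate between these two bounds in the manner of Stein \cite{stein}. Fix $t \geq 0$ and $|\vartheta| \leq \theta$, and put $z(\zeta) \coloneqq \exp(-te^{ir\vartheta\zeta})$ for $0 \leq \Real\zeta \leq 1$. Since $r\theta \leq \pi/2$, we have $|z(\zeta)| \leq 1$ throughout this strip, and $0 \leq z(\zeta) \leq 1$ when $\Real\zeta=0$. Apply the three lines lemma to $M_{z(\zeta)}$, tested on the usual analytic families of simple functions, and evaluate at $\zeta=1/r$. Since
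$$ \Big(1-\frac1r\Big) + \frac{1}{2r} = \frac{1}{(2r)'}, \qquad \Big(1-\frac1r\Big)\frac1n + \frac1r \cdot \frac{1}{2n} = \frac{1}{2r},$$
we obtain
$$ \|M_z(g_1,\dots,g_n)\|_{(2r)'} \lessapprox \prod_j\|g_j\|_{2r}$$
for $z = \exp(-te^{i\vartheta})$. By continuity this holds for all $z \in \mathcal D_\theta$. Now take $r$ of the $g_j$ equal to $F$ and the others equal to $\overline F$. Both functions are fixed by $P_2$, so \eqref{key} follows.

Let $f$ be finitely supported and put $F \coloneqq P_1\Sample^*f$, which has type $(k_1,\eps_1)$. Since $P_1$ is self-adjoint,
\begin{align*}
\|F\|_{2r}^{2r} &= \big\langle f, \Sample P_1(|F|^{2r-2}F)\big\rangle \\
&\leq \|f\|_{2r} \int \big\|\Sample U_zV_1(|F|^{2r-2}F)\big\|_{(2r)'}\ d|\nu_1|(z).
\end{align*}
The operator $V_1$ is a superposition of translations of total mass $\lessapprox 1$, and \eqref{key} applies to every translate of $F$. Hence $\|F\|_{2r}^{2r} \lessapprox \|f\|_{2r}\|F\|_{2r}^{2r-1}$. As $\|F\|_{2r}$ is finite, this shows that $\|P_1\Sample^*\|_{2r \to 2r} \lessapprox 1$. By duality, $\|\Sample P_1\|_{s \to s} \lessapprox 1$ for $s=(2r)'$. Interpolating with \eqref{easy} and dualizing again, we conclude that
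\begin{equation}\label{both}
\|\Sample P_1\|_{p \to p} \lessapprox 1, \qquad \|P_1\Sample^*\|_{p \to p} \lessapprox 1.
\end{equation}

If $F \in L^p(\G)$ has type $(k,\eps)$, then $\Sample F = \Sample P_1F$, and $F = P_1\Sample^*\Sample F$ by Lemma \ref{quad}(iii). So \eqref{both} gives both sampling inequalities. By \eqref{factor},
$$ \Op_{m;\Sigma} = (\Sample P_1)\Op_{m1_\Sigma}(P_1\Sample^*),$$
which gives the upper bound for $\Op_{m;\Sigma}$. Finally, Lemma \ref{quad}(iv) and the lower sampling inequality give
\[ \|\Op_{m1_\Sigma}\|_{p \to p} \leq \|\Op_{m1_\Sigma}\Sample^*\|_{p \to p} \lessapprox \|\Op_{m;\Sigma}\|_{p \to p}. \qedhere \]
\end{proof}

\section{The smooth major arc construction}

In this section all constants may depend on $p$.

\begin{proof}[Proof of Theorem \ref{smooth}(i)]
Use the height of Example \ref{ex-can}, and put
$$ k \coloneqq \Big\lfloor\frac{3\log N}{\log\log N}\Big\rfloor, \qquad K \coloneqq \Big\lfloor\frac{\log M}{\log\log N}\Big\rfloor \geq k.$$
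Let $\nu$ be given by Lemma \ref{trunc} with $\theta=\theta_p$. Define $w(\alpha) \coloneqq \int z^{h(\alpha)}\,d\nu(z)$ on $\T^d[Q]$, and $w \coloneqq 0$ elsewhere. By \eqref{sandwich}, $w$ equals $1$ on $\Far_{\leq N}$ and vanishes outside $\Far_{\leq M}$. By \eqref{contract},
$$ \|\Op_w\|_{B(L^p(\A_\Z^d))} \leq \|\nu\| \leq \exp(O(1+X)).$$
Now apply Theorem \ref{lossless}(b) to the symbol $wm$, with $M$ in place of $N$ and with $\lambda = (d+\log M)^{C-1}$. If $C$ is large enough, its hypotheses hold and $\Lambda = O(1)$. The claim follows.
\end{proof}

The lower bound is a quantitative arithmetic analogue of a known phenomenon: uniformly bounded spectral multipliers of the Ornstein--Uhlenbeck operator on $L^p$ must be holomorphic in a sector \cite{HMM}.

\begin{proof}[Proof of Theorem \ref{smooth}(ii)]
Let $\mathcal N \coloneqq \|\Op_\sigma\|_{p \to p}$, which we may assume finite. Then $\mathcal N \geq \sup|\sigma| \geq 1$, so we may assume that $X$ is large. It follows that $N$ is large and that $\log\log M = O(\log\log N)$.

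Put $R \coloneqq (\log M)^4$. Let $S$ be the set of primes in $[R,2R]$, and let $n \coloneqq |S|$. By the prime number theorem, $(\log M)^3 \leq n \leq R/2$. Put
$$ k \coloneqq \Big\lfloor\frac{\log N}{\log 2R}\Big\rfloor, \qquad K \coloneqq \Big\lfloor\frac{\log M}{\log R}\Big\rfloor.$$
Then $1 \leq k \leq K$ and $X = O(k(k/K)^{\gamma_p})$.

For $A \subseteq S$, let $\sigma_A$ be the average of $\sigma(b/Q_A,0,\dots,0)$ over the units $b$ modulo $Q_A$. We claim that
\begin{equation}\label{sigmaA}
|\sigma_A| \leq \mathcal N, \qquad \sigma_A = 1 \ \text{ if } |A| \leq k, \qquad |\sigma_A| \leq 4\mathcal N/M \ \text{ if } |A|>K.
\end{equation}
The first two assertions are clear. For the third, note that $Q_A>M$. If a unit $b$ contributes to the average, then for some $q \leq M$ the residue $bq \bmod Q_A$ is nonzero and has a representative of magnitude at most $Q_AM^{-2}$. The map $b \mapsto bq$ is $g$-to-one onto the multiples of $g = \gcd(q,Q_A)$, so for each $q$ there are at most $2Q_AM^{-2}$ such $b$. The number of units is at least $Q_A(1-n/R) \geq Q_A/2$, and \eqref{sigmaA} follows.

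By de Leeuw's restriction theorem \cite{deleeuw}, restricting a continuous multiplier on $\T^d$ to a finite subgroup does not increase its $L^p$ norm. (For a trigonometric polynomial, test on long truncations of periodic functions; in general, pass to Fej\'er means.) So the multiplier $W$ on $\Z/Q_S\Z$ with symbol $\sigma(\cdot,0,\dots,0)$ has norm at most $\mathcal N$ on $L^p$.

For $\ell \in S$ choose independent uniformly random nonzero residues $\mathbf b_\ell$ modulo $\ell$, and put $\chi_\ell(x) \coloneqq \sqrt2\cos(2\pi\mathbf b_\ell x/\ell)$. For each choice of the $\mathbf b_\ell$, these are independent bounded functions on $\Z/Q_S\Z$ with mean $0$ and variance $1$. For small real $u,v$ put
$$ f \coloneqq \prod_{\ell \in S}\big(1+(u+iv)\chi_\ell\big), \qquad g \coloneqq \prod_{\ell \in S}\big(1+((p-1)u-iv)\chi_\ell\big),$$
and let
$$ \zeta \coloneqq (u+iv)((p-1)u-iv) = (p-1)u^2+v^2+i(p-2)uv.$$
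Expanding the products gives $\E\int(Wf)g = \sum_A\sigma_A\zeta^{|A|}$. Taylor expansion gives
$$ \log\|1+(u+iv)\chi_\ell\|_p = \tfrac12\big((p-1)u^2+v^2\big) + O(|\zeta|^{3/2}).$$
Since $(p-1)(p'-1)=1$, the logarithm of the $L^{p'}$ norm of each factor of $g$ has the same expansion. Therefore
\begin{equation}\label{test}
\Big|\sum_A\sigma_A\zeta^{|A|}\Big| \leq \mathcal N\exp\big(n\Real\zeta + O(n|\zeta|^{3/2})\big).
\end{equation}
As $u,v$ vary, $\zeta$ takes every small value in the sector $\Delta_\omega$, where $\tan\omega = \frac{|p-2|}{2\sqrt{p-1}}$. Equivalently, $\omega = \frac\pi2-\theta_p$.

For $|s| \leq n^{1/3}$ we have $(1+s/n)^n = e^{s+O(1)}$. By \eqref{test}, the holomorphic function
$$ \Phi(s) \coloneqq (1+s/n)^{-n}\sum_A\sigma_A(s/n)^{|A|}$$
is $O(\mathcal N)$ on $\Delta_\omega \cap \{|s| \leq n^{1/3}\}$. We show that it is close to $0$ on one arc of this sector and close to $1$ on another.

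Let $T \coloneqq C_2K$, where $C_2 \geq 2$ is a large constant. For large $N$ we have $T \leq \log M \leq n^{1/3}$. If $s \in \Delta_\omega$ and $|s|=T$, then \eqref{sigmaA} gives
$$ |\Phi(s)| \leq O(\mathcal N)e^{-T\cos\omega}\Big(\sum_{j \leq K}\frac{T^j}{j!} + \frac{e^T}{M}\Big) \leq O(\mathcal N)e^{-K}.$$
Here we used that the sum is at most $(eC_2)^K$. If instead $|s|=c_2k$, where $0<c_2<1$ is a small constant, then \eqref{sigmaA} gives
$$ |1-\Phi(s)| \leq O(\mathcal N)e^{c_2k}\sum_{j>k}\frac{(c_2k)^j}{j!} \leq O(\mathcal N)e^{-k}.$$

Put $a \coloneqq \pi/2\omega$, so that $a = 1+2\gamma_p$. The harmonic functions $\Real s^{a}$ and $\Real s^{-a}$ vanish on the sides of $\Delta_\omega$. Apply the maximum principle to $\log|\Phi|$ on $\Delta_\omega \cap \{|s| \leq T\}$, and to $\log|1-\Phi|$ on $\Delta_\omega \cap \{c_2k \leq |s| \leq T\}$. For real $s \in [k,K]$ this gives
\begin{align*}
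|\Phi(s)| &\leq O(\mathcal N)\exp\big(-K(s/T)^a\big), \\
|1-\Phi(s)| &\leq O(\mathcal N)\exp\big(-k(c_2k/s)^a + k(c_2k/T)^a\big) \\
&\leq O(\mathcal N)\exp\big(-\tfrac12k(c_2k/s)^a\big),
\end{align*}
where the last step uses $s \leq T/2$. Choose $s \in [k,K]$ with $s^{2a} = k^{a+1}K^{a-1}$. Then
$$ K(s/K)^a = k(k/s)^a = k(k/K)^{\gamma_p}.$$
Adding the two bounds, we obtain $1 \leq O(\mathcal N)e^{-c_3X}$ for some $c_3>0$, as required.
\end{proof}

\end{document}
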